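\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introcon}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introdefn}{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\bA{\mathbf{A}}
\def\Gm{\mathbf{G}_m}
\def\Ga{\mathbf{G}_a}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\q{\mathfrak{q}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Sp{\mathrm{Sp}}
\def\Jac{\mathrm{Jac}}
\def\Aut{\mathrm{Aut}}
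\def\sep{\mathrm{sep}}
\def\sh{\mathrm{sh}}

\title{Odd Selmer near-companions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur and Rubin conjectured that $n$-Selmer near-companion elliptic curves over a number field have isomorphic $n$-torsion. Let $K$ be the function field of a curve over a finitely generated field $k$ of odd characteristic $p$, and let $n$ be prime to $2p$. When $k$ is infinite, we prove the analogue of the conjecture over $K$ for all abelian varieties: $A$ and $B$ are $n$-Selmer near-companions if and only if $A[n]\cong B[n]$. When $k$ is finite, we prove it for principally polarized abelian varieties, provided that the near-companion constant is required to be uniform in constant field extensions.
\end{abstract}

\maketitle

\section*{Introduction}
Mazur and Rubin \cite{MR} asked how much of an elliptic curve $E$ over a number field $K$ is determined by the Selmer groups $\Sel_n(E^\chi/K)$, as $\chi$ runs through $\cC(K):=\Hom(G_K,\{\pm1\})$. They proposed a precise answer when bounded errors are ignored. We use their notion in the following form.

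\begin{introdefn}
Abelian varieties $A$ and $B$ over $K$ are \emph{$n$-Selmer near-companions over $K$, with constant $C$,} if for every $\chi\in\cC(K)$ the groups $\Sel_n(A^\chi/K)$ and $\Sel_n(B^\chi/K)$ contain isomorphic subgroups of index at most $C$.
\end{introdefn}

\begin{introcon}[{\cite[Conjecture 7.15]{MR}}]\label{conj}
If two elliptic curves over a number field $K$ are $n$-Selmer near-companions, then their $n$-torsion subgroups are isomorphic $G_K$-modules.
\end{introcon}

Mazur and Rubin established the converse, using slightly more torsion when $n$ is divisible by $2$ or $3$. Yu \cite{Yu} proved the conjecture for $n=2$, and a version of his theorem for modular forms appears in \cite{AJS}. Yu's argument rests on the identity $E^\chi[2]=E[2]$, which places all the Selmer groups in one cohomology group. For an odd prime $\ell$, Kim \cite{Kim} restores this feature by twisting with characters of order $\ell$, and under some hypotheses he recovers the field $K(E[\ell])$.

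For quadratic twists and odd $n$, the module $E^\chi[n]$ changes with $\chi$, and there are two difficulties. One must make the Selmer group of one curve arbitrarily large, and one must bound the Selmer group of the other curve for the same twist. Over a number field, the first task is already of the same nature as the open problem of finding quadratic fields whose class groups have arbitrarily large $\ell$-rank. In this paper we overcome both difficulties over function fields.

From now on, $k$ is a field of odd characteristic $p$, $X$ is a smooth projective geometrically connected curve over $k$, and $K=k(X)$. The \emph{places} of $K$ are the closed points of $X$. For $n$ prime to $2p$ we put
$$
\Sel_n(A/K):=\ker\Big(H^1(K,A[n])\to\prod_v H^1(K_v^{\sh},A)\Big),
$$
where $K_v^{\sh}$ is the fraction field of the strict henselization at $v$. These are the local conditions used for Shafarevich--Tate groups over finitely generated fields in \cite{Keller}; see also \cite{EKQ}. For finite $k$, the classical definition gives the same results (Remark \ref{classical}).

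Here are our two main theorems. Neither has any hypothesis on Galois images or on reduction types.

\begin{introthm}\label{A}
Suppose that $k$ is infinite and finitely generated, or more generally Hilbertian. Let $n$ be prime to $2p$. Abelian varieties $A$ and $B$ over $K$ are $n$-Selmer near-companions over $K$ if and only if $A[n]\cong B[n]$ as $G_K$-modules.
\end{introthm}

\begin{introthm}\label{B}
Suppose that $k$ is finite. Let $n$ be prime to $2p$, and let $A$ and $B$ be principally polarized abelian varieties over $K$, for example elliptic curves. The following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that, for every finite extension $k'/k$, $A$ and $B$ are $n$-Selmer near-companions over $Kk'$ with constant $C$.
\item $A[n]\cong B[n]$ as $G_K$-modules.
\end{enumerate}
\end{introthm}

We deduce Theorem \ref{A} from a stronger statement, which prescribes the Selmer groups of several abelian varieties at once. We write $A^t$ for the dual of $A$.

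\begin{introthm}\label{C}
Suppose that $k$ is Hilbertian and that $n$ is a power of a prime $\ell\nmid 2p$. Let $A_1,\dots,A_r$ be abelian varieties over $K$. There is a constant $C$ such that, for every finite $G_K$-module $N$ killed by $n$, there exists $\chi\in\cC(K)$ for which each $\Sel_n(A_i^\chi/K)$ is isomorphic to a subgroup of index at most $C$ in
$$\Hom_{G_K}(A_i^t[n],N)^{\oplus(p-1)}.$$
\end{introthm}

The twists in Theorem \ref{C} are values of a polynomial $F\in K[x]$, which is supplied by the next result.

\begin{introthm}\label{D}
Let $L/K$ be a finite Galois extension of an arbitrary Hilbertian field of odd characteristic $p$, with group $G$. Let $n$ be a power of a prime $\ell\nmid2p$, and let $N$ be a finite $(\Z/n)[G]$-module. There is a separable polynomial $F\in K[x]$ of odd degree such that the Jacobian $J$ of $y^2=F(x)$ satisfies
$$J(L)[n]\cong N^{\oplus(p-1)}\quad\text{as $G$-modules.}$$
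\end{introthm}

Taking for $N$ a direct sum of copies of the modules $A_i^t[\ell]$ in Theorem \ref{C} gives the first corollary below. The second is Theorem \ref{A} for the constant field $k(s)$.

\begin{introcor}
Suppose that $k$ is Hilbertian, $\ell\nmid 2p$ is prime, and $A_1[\ell],\dots,A_r[\ell]$ are irreducible and pairwise non-isomorphic. Then every element of $\Z_{\ge0}^r$ lies within a bounded distance of $\big(\dim_{\F_\ell}\Sel_\ell(A_i^\chi/K)\big)_i$ for some $\chi\in\cC(K)$.
\end{introcor}

\begin{introcor}
Suppose that $k$ is finite, $n$ is prime to $2p$, and $s$ is an indeterminate. Abelian varieties $A$ and $B$ over $K$ satisfy $A[n]\cong B[n]$ if and only if they are $n$-Selmer near-companions over $k(s)(X)$.
\end{introcor}

We do not prove Conjecture \ref{conj} for any odd $n>1$ over a number field, and we cannot remove the uniformity in $k'$ from Theorem \ref{B}. Remark \ref{limits} explains what is missing. As far as we know, Theorem \ref{A} gives the first finitely generated fields over which the statement of the conjecture is established for an odd $n>1$.

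Two lines of earlier work on function fields are close to ours. First, Ellenberg and Landesman \cite{EL}, and then Landesman and Levy \cite{LL}, study the statistics of odd Selmer groups in the twist family of one abelian variety, for large finite $k$ and under hypotheses that ensure big monodromy. Theorem \ref{B} also concerns large $k$, but its proof uses neither monodromy of the twist family nor Hurwitz spaces. Second, curves with many automorphisms have been a source of large ranks since Tate and Shafarevich \cite{TS}. Artin--Schreier covers are used for this purpose in \cite{PU}, and the curves $y^2=x^Q-x$ are used in \cite{Sha} to construct subgroups of Shafarevich--Tate groups. We use the same kind of decomposition of a Jacobian. What is new in Theorem \ref{D} is that one Galois orbit of pieces carries an arbitrary module while all the other pieces contribute nothing. This yields upper bounds as well as lower bounds.

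Sections 1 and 2 contain general lemmas, and Section 3 proves Theorem \ref{D}. Section 4 treats Hilbertian $k$, where we prove Theorems \ref{C} and \ref{A}. Section 5 treats finite $k$ and does not depend on Sections 3 and 4. There we show that a twist with two nearby branch points imitates the transverse local condition of \cite{KS}, so that Selmer groups can be controlled by the Chebotarev density theorem, as in \cite{Yu}.

\section{Preliminaries}
Selmer groups and torsion subgroups are the direct sums of their primary parts. We therefore assume throughout that $n$ is a power of a prime $\ell\nmid 2p$, and we put $\Lambda:=\Z/n$. For a nonzero function $d$, we write $\chi_d$ for the quadratic character, or rank one sheaf, defined by $\sqrt d$. All cohomology is \'etale or Galois cohomology.

The following fact goes back to Lov\'asz \cite{Lov}.

\begin{lem}\label{hom}
Let $M$ and $M'$ be finite modules over a ring. Suppose that $|\Hom(M,N)|=|\Hom(M',N)|$ for all finite modules $N$, or that $|\Hom(N,M)|=|\Hom(N,M')|$ for all finite modules $N$. Then $M\cong M'$.
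\end{lem}

\begin{proof}
In the first case, sort homomorphisms by their images. By induction on $|N|$, the modules $M$ and $M'$ have equally many surjections onto $N$. Hence each surjects onto the other. In the second case, sort by kernels and count injections.
\end{proof}

\begin{rem}\label{hilbert}
Infinite finitely generated fields and function fields of curves are Hilbertian \cite[Chapter 13]{FJ}. We use this property as follows. Let $\cB$ be a dense open subset of a projective space over a Hilbertian field. For any finite quotient of $\pi_1(\cB)$, there is a rational point of $\cB$ whose Galois group surjects onto that quotient.
\end{rem}

\begin{rem}\label{minus}
If a central element of a profinite group acts by $-1$ on a finite $\Lambda$-module, then all cohomology groups of the module vanish, because $n$ is odd. In particular, a ramified quadratic twist of an unramified module has no cohomology over an inertia group, or over a decomposition group.
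\end{rem}

\section{Selmer groups and local conditions}
Let $S$ be a finite nonempty set of places, and put $U:=X-S$. Let $I_v$ be the absolute Galois group of $K_v^{\sh}$.

\begin{defn}
For a finite $\Lambda[G_K]$-module $M$, put
$$H_S(K,M):=\ker\Big(H^1(K,M)\to\prod_{v\notin S}H^1(I_v,M)\Big).$$
Over an extension $k'$ of $k$ we use the same notation, with the places of $k'(X)$ above $S$.
\end{defn}

\begin{lem}\label{index}
Suppose that $A$ has good reduction outside $S$. For every $\chi\in\cC(K)$, the group $\Sel_n(A^\chi/K)$ is a subgroup of $H_S(K,A[n]\otimes\chi)$ of index at most $|A[n]|^{|S|}$.
\end{lem}

\begin{proof}
Let $v\notin S$. If $\chi$ is ramified at $v$, then $H^1(I_v,A^\chi[n])=0$. Otherwise $A^\chi$ has good reduction, so $A^\chi(K_v^\sh)$ is $n$-divisible. In both cases, the Selmer condition at $v$ says that the class vanishes on $I_v$. For $v\in S$, the group $I_v$ is an extension of a procyclic group by a pro-$p$ group, so $|H^1(I_v,A^\chi[n])|\le|A[n]|$.
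\end{proof}

\begin{rem}\label{classical}
The number of places above $S$ stays bounded in constant field extensions. So Lemma \ref{index} proves the implications in Theorems \ref{A} and \ref{B} that start from $A[n]\cong B[n]$. If $k$ is finite, the classical Selmer group has the same local conditions outside $S$, and $|H^1(K_v,A^\chi[n])|\le|A[n]|^2$ for every $v$. It therefore satisfies Lemma \ref{index} with the exponent $2|S|$.
\end{rem}

\begin{lem}\label{family}
Let $M$ be a finite $\Lambda[G_K]$-module unramified outside $S$, and let $d\in\cO(U)[s]$. Suppose that, for all geometric points $c$ of a dense open subset of $\bA^1_k$,
\begin{itemize}
\item $d(c)$ is nonzero and has only simple zeros on $U$, and
\item $d(c)$ has odd order at some geometric point of $X$ where $M$ is unramified.
\end{itemize}
Let $W\subset U\times\bA^1$ be the locus $d\ne0$, and let $\cF:=M\otimes\chi_d$ on $W$. There are a dense open $\cB\subset\bA^1_k$ and a finite $\pi_1(\cB)$-module $\cS(M)$ such that, for every field $k'\supset k$ and every $c\in\cB(k')$,
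$$H_S\big(k'(X),M\otimes\chi_{d(c)}\big)=H^1(W_c,\cF)\cong\cS(M)^{G_{k'}}.$$
\end{lem}

\begin{proof}
The first equality holds because the inertia groups at the zeros of $d(c)$ have no cohomology. By \cite[Th.\ finitude, 1.9]{SGA}, the first direct image of $\cF$ under $W\to\bA^1$ is lisse and commutes with base change over some dense open $\cB$. Call it $\cS(M)$. By the second hypothesis, $\cF$ has no nonzero sections on the geometric fibers. The Hochschild--Serre sequence now gives the isomorphism.
\end{proof}

\section{Artin--Schreier covers and hyperelliptic Jacobians}
This section proves Theorem \ref{D}, and $K,L,G,N$ are as in that theorem. We first realize $N$ in an Artin--Schreier cover whose parameter $\psi$ lies in a large extension of $K$. In characteristic $p$, the conjugates of $\psi$ generate a \emph{finite} additive group, and this lets us assemble the conjugate covers into one hyperelliptic curve over $K$.

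We may replace $K$ by $K^{1/p^j}$ at any point. Indeed, that field is Hilbertian and has the same absolute Galois group. Raising the coefficients of $F$ to the power $p^j$ brings them into $K$ without changing the Galois module $J[n]$.

The ring $\Lambda[G]$ is self-injective, so $N$ embeds in a finite free $\Lambda[G]$-module $N_0$. We may assume that the $\Lambda$-rank $g$ of $N_0$ is at least $3$. In odd characteristic, the family of hyperelliptic curves of genus $g$ with labelled branch points has geometric $\ell$-adic monodromy group $\Sp_{2g}(\Z_\ell)$ \cite[\S3]{AP}. By Remark \ref{hilbert}, we can thus choose distinct $a_1,\dots,a_{2g+1}\in K$ such that, for
$$f:=\prod_i(x-a_i),\qquad C_0:\ y^2=f(x),\qquad V:=\Jac(C_0)[n],$$
the image of $G_L$ in $\Aut(V)$ contains $\Sp(V)$.

\begin{defn}
For $\psi\ne0$, let $C_\psi$ be the smooth projective curve
$$y^2=f(x),\qquad z^p-z=\psi x.$$
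It is a $\Z/p$-cover of $C_0$. Let $\cH_\psi$ be the kernel of the norm $\Jac(C_\psi)[n]\to V$. These groups form a lisse sheaf $\cH$ on $\Gm$ over $K$.
\end{defn}

The Weil pairing is perfect on $\cH$. The action of $\Z/p$ makes $\cH$ a sheaf of free modules of rank $2g+1$ over $R:=\Lambda\otimes\Z[\zeta_p]$. Up to a Tate twist,
\begin{equation}\label{fourier}
\cH_\psi=H^1_c\big(\bA^1,\chi_f\otimes\cL(\psi x)\big).
\end{equation}
Here the cohomology is geometric, $\chi_f$ is extended by zero, and $\cL$ is the Artin--Schreier sheaf with coefficients in $R$. Thus $\cH$ is a Fourier transform. We need the following case of the stationary phase principle; see \cite[\S\S2.3--2.5]{Lau} and \cite[\S\S7.3, 7.4, 7.9]{Katz}.

\begin{thm}[Laumon]\label{laumon}
Take $\overline\Q_\ell$-coefficients and a nontrivial character of $\F_p$ in \eqref{fourier}, where $f$ is separable of odd degree with roots $a_i$.
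\begin{enumerate}
\item At $\psi=0$, geometric inertia acts through the quadratic character on one line and trivially on a complementary hyperplane. This hyperplane is the stalk $H^1_c(\bA^1,\chi_f)=H^1(C_0)$ at $0$.
\item At $\psi=\infty$, geometric wild inertia acts by the direct sum of the distinct characters $\cL(a_i\psi)$.
\end{enumerate}
\end{thm}

Let $\Pi$ be the image of $\pi_1(\mathbf{G}_{m,K})$ acting on a geometric fiber of $\cH$, which we also denote by $\cH$. Let $\Delta\lhd\Pi$ be the geometric monodromy group. Let $\Pi_0$ and $\Pi_\infty$ be the images of the absolute Galois groups of $K((\psi))$ and $K((1/\psi))$. Both of these Galois groups surject onto $G_K$, so $\Pi=\Delta\Pi_0=\Delta\Pi_\infty$.

\begin{lem}\label{big}
There is a $\Pi_0$-stable decomposition $\cH=(V\otimes R)\oplus R$, in which the action on the first summand comes from that of $G_K$ on $V$. With respect to it, $\Delta\supset\Sp(V)\times\{\pm1\}$.
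\end{lem}

\begin{proof}
Consider the $\ell$-adic version of $\cH$. By Theorem \ref{laumon}(1), inertia at $0$ acts by an involution, and since $\ell$ is odd the lattice is the sum of its two eigenspaces. The $(-1)$-eigenspace has rank one over $\Z_\ell\otimes\Z[\zeta_p]$. The $(+1)$-eigenspace is a $G_K$-stable lattice in $V_\ell\Jac(C_0)\otimes\Z[\zeta_p]$. It is isomorphic to $T_\ell\Jac(C_0)\otimes\Z[\zeta_p]$, because $\Jac(C_0)[\ell]$ is absolutely irreducible. This gives the decomposition and shows that $(1,-1)\in\Delta$.

The characters in Theorem \ref{laumon}(2) are distinct and are defined over $K$. Hence the decomposition group at $\infty$ preserves each of their eigenlines, and $\Pi_\infty$ is abelian. It follows that $\Delta\supset[\Pi,\Pi]\supset[\Pi_0,\Pi_0]$. The last group contains $\Sp(V)\times\{1\}$, since $\Sp(V)$ is perfect and $R^\times$ is abelian.
\end{proof}

\begin{prop}\label{cover}
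There is a geometrically connected finite \'etale cover $\psi:Y\to\Gm$ over $K$ such that $H^0(Y_{\overline K},\psi^*\cH)\cong N\otimes R$ as $G_K$-modules.
\end{prop}

\begin{proof}
Identify $V$ with $N_0\oplus\Hom(N_0,\mu_n)$ as a $\Lambda$-module with a $\mu_n$-valued symplectic form. Besides its natural action $\rho$ of $G_K$, the module $V$ now has a second action $\rho'$, which extends the given action on $N\subset N_0$. The two actions have the same multiplier, so $\rho'(\sigma)\rho(\sigma)^{-1}\in\Sp(V)$ for all $\sigma\in G_K$.

Let $\pi_1(\mathbf{G}_{m,K})$ act on $N$ through $G_K$. Let $Y$ be the cover corresponding to the stabilizer of the inclusion $N\subset V\subset\cH$, viewed as an element of $\Hom(N,\cH)$. Any $\sigma\in G_K$ lifts to the decomposition group at $0$. By Lemma \ref{big}, we can multiply the lift by a geometric element so that it acts on $V$ by $\rho'(\sigma)$. Hence the stabilizer surjects onto $G_K$, and $Y$ is geometrically connected.

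The geometric monodromy group of $\psi^*\cH$ consists of the elements of $\Delta$ that fix $N$ pointwise. It fixes $N\otimes R$, and we must show that it fixes nothing more. It contains $(1,-1)$ and the symplectic transvections along all $w\in N^\perp$. If $w$ has order $n$, the vectors of $V$ fixed by its transvection are those orthogonal to $w$. Since $N^\perp\supset N_0$, the group $N^\perp$ is generated by elements of order $n$. So the invariants lie in $N^{\perp\perp}\otimes R=N\otimes R$.
\end{proof}

The next lemma will eliminate the unwanted pieces of the Jacobian.

\begin{lem}\label{sum}
For $j=1,2$, let $T_j$ be a nonconstant regular function on a smooth irreducible variety $Z_j$ over $\overline K$. Then $(T_1+T_2)^*\cH$ has no nonzero section on the open subset $Z^\circ\subset Z_1\times Z_2$ where $T_1+T_2\ne0$.
\end{lem}

\begin{proof}
A nonzero section of a lisse sheaf on a connected scheme is nonzero at every point. We may therefore replace $Z_j$ by a smooth affine curve on which $T_j$ is nonconstant. By self-duality and Nakayama's lemma, it suffices to show that $\cH/\lambda$ has no coinvariants under $\pi_1(Z^\circ)$, for each maximal ideal $\lambda$ of $R$. The cohomology in \eqref{fourier} is concentrated in degree one, even for $\psi=0$. With coefficients in $R/\lambda$, the space of coinvariants is thus
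$$
H^4_c(Z^\circ,\cH/\lambda)=H^5_c\big(Z_1\times Z_2\times\bA^1,\ \chi_f\otimes\cL(xT_1)\otimes\cL(xT_2)\big).
$$
We compute this group by projecting to the $x$-line. The sheaf $\cL(xT_j)$ is trivial on $Z_j$ for only finitely many $x$, since $\overline K(Z_j)/\overline K(T_j)$ has only finitely many separable subextensions. For all other $x$, we have $H^2_c(Z_j,\cL(xT_j))=0$. By the K\"unneth formula, the direct images $R^3$ and $R^4$ with compact support are then supported at finitely many points of $\bA^1$. The only possible contributions to $H^5_c$ are $H^2_c(\bA^1,R^3)$ and $H^1_c(\bA^1,R^4)$, and both vanish.
\end{proof}

\begin{prop}\label{points}
There is a finite $G_K$-stable set $\{y_1,\dots,y_m\}\subset Y(K^\sep)$ such that the elements $\psi_i:=\psi(y_i)$ have the following properties.
\begin{enumerate}
\item They are linearly independent over $\F_p$.
\item $\big(\bigoplus_i\cH_{\psi_i}\big)^{G_L}\cong N\otimes R$ as $G$-modules.
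\item If $e\in\F_p^m$ has at least two nonzero coordinates, then $\cH_{\sum e_i\psi_i}$ has no nonzero element defined over $L(y_1,\dots,y_m)$.
\end{enumerate}
\end{prop}

\begin{proof}
After a purely inseparable extension of $K$, the curve $Y$ has a smooth compactification $\overline Y$. Choose a $K$-rational divisor $D$ of degree at least $2g(\overline Y)+2$, and put $m:=2\deg D$. Let $\cB\subset|2D|$ be the open set of \'etale divisors supported in $Y$. Let $\widetilde\cB\to\cB$ be the finite \'etale cover that orders the $m$ points, and put $T_e:=\sum e_i\psi(y_i)$ on $\widetilde\cB$.

Suppose that $e_{i_1}$ and $e_{i_2}$ are nonzero, with $i_1\ne i_2$, and let $Z$ be a geometric component of $\widetilde\cB$. We claim that $T_e\ne0$ on $Z$, and that $T_e^*\cH$ has no nonzero section on a dense open subset of $Z$.

The divisors in $|2D|$ with two distinct marked points form a projective bundle over the complement of the diagonal in $\overline Y\times\overline Y$. So the geometric monodromy on the $m$ points is doubly transitive. In the same way, the monodromy for $|D|$ is transitive. Take disjoint reduced divisors $D_1,D_2\in|D|$ supported in $Y$. By double transitivity, $Z$ contains an ordering of $D_1+D_2$ with $y_{i_1}\in D_1$ and $y_{i_2}\in D_2$. This ordering determines components $Z_1,Z_2$ of the variety of ordered reduced divisors in $|D|$. A dense open subset of $Z_1\times Z_2$ maps to $Z$, and $T_e$ pulls back to $T_1+T_2$, where $T_j$ is a rational function on $Z_j$.

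Let $y_\infty$ be a pole of $\psi$. Since $D-y_\infty$ is very ample, some reduced divisor in $|D|$ consists of $y_\infty$ and points of $Y$. By transitivity, $Z_j$ contains an ordering of it with $y_{i_j}=y_\infty$, and $T_j$ has a pole there. So $T_j$ is nonconstant, and $T_e\ne0$ on $Z$. A section of $T_e^*\cH$ on a dense open subset of $Z$ extends to the whole locus $T_e\ne0$. Lemma \ref{sum}, applied to open subsets of the $Z_j$, now proves the claim.

Shrink $\cB$ so that $T_e$ is invertible for every $e\ne0$. For $e$ as in (3), let $\cM_e$ be the direct image of $T_e^*\cH$ on $\cB$. By the claim, it has no nonzero sections over $\cB_{\overline K}$. Let $\cM$ be the direct image of $\psi^*\cH$ from the universal divisor over $\cB$. That divisor is a dense open subset of a projective bundle over $Y$. Hence $H^0(\cB_{\overline K},\cM)\cong N\otimes R$ by Proposition \ref{cover}, and $G_L$ acts trivially on this group.

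Choose $b\in\cB(K)$ such that $G_K$ surjects onto the image of $\pi_1(\cB)$ in $G\times\Aut(\cM\oplus\bigoplus_e\cM_e)$. The $G_L$-invariants of the stalks at $b$ are then the sections over $\cB_L$. So the points of the divisor $b$ satisfy (1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\Gamma\subset K^\sep$ be the $\F_p$-span of the $\psi_i$. It is finite and $G_K$-stable. The equations
$$z_\psi^p-z_\psi=\psi x,\qquad z_{\psi+\psi'}=z_\psi+z_{\psi'}\qquad(\psi,\psi'\in\Gamma)$$
define an algebraic group, which descends to $K$ when $G_K$ permutes the coordinates $z_\psi$. Through $x$, it is an \'etale cover of $\Ga$ with group $\Hom(\Gamma,\F_p)$. It is geometrically connected, since $z^p-z=\psi x$ is irreducible for each $\psi\ne0$. A smooth connected unipotent group of dimension one over a perfect field is isomorphic to $\Ga$. So after a purely inseparable extension of $K$, the cover is given by $x=P(z)$ for a separable additive polynomial $P\in K[z]$.

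Put $F:=f\circ P$. It is separable of odd degree. The curve $y^2=F(z)$ is a cover of $C_0$ with group $\Hom(\Gamma,\F_p)$, and its intermediate covers of degree $p$ are the curves $C_\psi$ for $0\ne\psi\in\Gamma$. As $\ell\ne p$, we obtain
$$J[n]=V\oplus\bigoplus_{\psi\in(\Gamma-\{0\})/\F_p^\times}\cH_\psi,$$
where $G_K$ permutes the summands in the natural way. We have $V^{G_L}=0$. By Proposition \ref{points}(3), the sum of the summands other than $V$ and the $\cH_{\psi_i}$ has no $G_L$-invariants. By Proposition \ref{points}(2), we conclude that $J(L)[n]\cong N\otimes R\cong N^{\oplus(p-1)}$.
\end{proof}

\section{Case 1: $k$ is Hilbertian}
We return to $K=k(X)$ and assume that $k$ is Hilbertian. Fix abelian varieties $A_1,\dots,A_r$ over $K$, and a place $v_0$ with residue field separable over $k$ at which they all have good reduction. Let $S$ consist of $v_0$ and the places of bad reduction.

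\begin{prop}\label{exact}
Let $F\in K[x]$ be separable of odd degree, and let $J$ be the Jacobian of $y^2=F(x)$. There exists $\chi\in\cC(K)$ such that
$$H_S(K,A_i[n]\otimes\chi)\cong\Hom_{G_K}(A_i^t[n],J[n])\qquad(1\le i\le r).$$
\end{prop}

\begin{proof}
Since $\deg F$ is odd, we can rescale $x$ and $y$ so that $F$ is monic with coefficients regular outside $v_0$. By Riemann--Roch, there is $x_0\in K$ whose only pole is at $v_0$ and has arbitrarily large order prime to $2p$. We choose this order so large that
\begin{itemize}
\item for every constant $c$, the leading term of $F(x_0+c)$ dominates at $v_0$, so that $F(x_0+c)$ has odd order there, and
\item $\mathrm{d}x_0\ne\mathrm{d}\theta$ in $\Omega_{K^\sep/k}$ for every root $\theta$ of $F$.
\end{itemize}
Put $d:=F(x_0+s)\in\cO(U)[s]$. On each component of the curve $d=0$ we have $s=\theta-x_0$ for some $\theta$, so this curve is generically \'etale over the $s$-line. Thus Lemma \ref{family} applies to each $M=A_i[n]$. By that lemma and Remark \ref{hilbert}, there is $c\in k$ such that, for all these $M$,
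\begin{equation}\label{special}
H_S(K,M\otimes\chi_{d(c)})\cong H^1(W_{k(s)},\cF).
\end{equation}
Here $W_{k(s)}$ is the generic fiber of $W\to\bA^1$.

We compare this with the generic fiber $W_K$ of the other projection $W\to U$. By purity, a class over the function field of the smooth surface $W$ lies in $H^1(W,\cF)$ if and only if its residue along each prime divisor $E$ vanishes. This residue lies in $H^0(k(E),\cF(-1))$. If $E$ is a fiber of $W\to\bA^1$, then geometric inertia at $v_0$ acts on $\cF|_E$ through $-1$. If $E$ is a fiber of $W\to U$, the same holds for geometric inertia at $s=\infty$, because $d$ is monic of odd degree in $s$. In both cases the group of residues is zero. Therefore
$$H^1(W_{k(s)},\cF)=H^1(W,\cF)=H^1(W_K,\cF).$$

In the coordinate $x=x_0+s$, the curve $W_K$ is $\bA^1_K-\{F=0\}$. The sheaf $\mu_n\otimes\chi_F$ has no nonzero sections on $W_{\overline K}$. Its first cohomology group is the $(-1)$-eigenspace of the hyperelliptic involution on the first cohomology of the curve $y^2=F(x)$ minus its Weierstrass points, and this is $J[n]$. Since $A_i[n]=\Hom(A_i^t[n],\mu_n)$, the Hochschild--Serre sequence gives $H^1(W_K,\cF)=\Hom_{G_K}(A_i^t[n],J[n])$. Together with \eqref{special}, this proves the proposition.
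\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Given $N$, let $L/K$ be a finite Galois extension over which $N$ and all the $A_i^t[n]$ are trivial. Take $F$ from Theorem \ref{D}. A $G_K$-homomorphism $A_i^t[n]\to J[n]$ takes its values in $J(L)[n]\cong N^{\oplus(p-1)}$. Now apply Proposition \ref{exact} and Lemma \ref{index}. The set $S$ does not depend on $N$, so neither does the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
One implication is in Remark \ref{classical}. Suppose that $A$ and $B$ are near-companions, and let $N$ be a finite $\Lambda[G_K]$-module. Theorem \ref{C}, applied to $N^{\oplus e}$, shows that
$$\left(\frac{|\Hom_{G_K}(A^t[n],N)|}{|\Hom_{G_K}(B^t[n],N)|}\right)^{e(p-1)}$$
is bounded away from $0$ and $\infty$ as $e\to\infty$. So the ratio is $1$. Lemma \ref{hom} gives $A^t[n]\cong B^t[n]$, and Cartier duality gives $A[n]\cong B[n]$.
\end{proof}

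\section{Case 2: $k$ is finite}
Assume that $k$ is finite and that $A$ and $B$ are principally polarized. The letter $M$ stands for either $A[n]$ or $B[n]$. Let $L/K$ be a finite Galois extension over which $A[n]$, $B[n]$ and $\mu_n$ are trivial. Choose $d_0\in K^\times$ of odd order at some place that is unramified in $L$, and put
$$L':=L(\sqrt{d_0}),\qquad G':=\Gal(L'/K),\qquad M_0:=M\otimes\chi_{d_0},\qquad M_1:=M_0(-1).$$
The generator $\iota$ of $\Gal(L'/L)$ is central in $G'$ and acts by $-1$ on $M_0$ and $M_1$. Let $S$ contain the places of bad reduction, the places ramified in $L'$, and the zeros and poles of $d_0$. Enlarge $S$ so that the ring $\cO'$ of $S$-integers of $L'$ is a principal ideal domain. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on these data.

\begin{defn}
A function $\pi\in\cO(U)$ is \emph{admissible} if it has a pole at every place of $S$, and its zeros are simple and split completely in $L'$. Let $Z$ be its set of zeros. For $z\in Z$, Kummer theory gives $H^1(K_z,M_0)=K_z^\times\otimes M_1$. Define
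$$H(\pi,M):=\{c\in H^1(U-Z,M_0):\ c_z\in(2\pi)\otimes M_1\text{ for all }z\in Z\}.$$
\end{defn}

The conditions at $Z$ are transverse conditions in the sense of \cite{KS}. The next proposition produces them by quadratic twisting.

\begin{prop}\label{degenerate}
Let $\pi$ be admissible. There are a finite extension $k'/k$ and $\chi\in\cC(Kk')$ such that, for both choices of $M$,
$$|H_S(Kk',M\otimes\chi)|\asymp|M|^{|Z|}\,|H(\pi,M)|.$$
\end{prop}

\begin{proof}
The map $\pi:X\to\mathbf{P}^1$ is separable, so Lemma \ref{family} applies to $d:=d_0(\pi^2-s^{2n})$. The absolute Galois group of $k((s))$ acts on $\cS(A[n])\oplus\cS(B[n])$ through a finite quotient. Let $\varphi$ be the image of a Frobenius element. The field $\kappa$ corresponding to $\langle\varphi\rangle$ is totally ramified over $k((s))$, so $\kappa=k((\varepsilon))$ with $0\ne s\in\varepsilon k[[\varepsilon]]$. By Chebotarev's theorem, some closed point $c$ of $\cB$ has Frobenius conjugate to $\varphi$. Put $k':=k(c)$ and $\chi:=\chi_{d(c)}$. Then Lemma \ref{family} gives
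$$H_S(Kk',M\otimes\chi)\cong\cS(M)^{\varphi=1}\cong H^1(W_\kappa,\cF).$$

Let $\cG$ be the extension of $\cF$ by zero from $W_\kappa$ to $X_\kappa$. The local Galois cohomology of $\cF$ vanishes at the zeros of $\pi^2-s^{2n}$. At the points of $S$, it has order at most $|M|^3$ in degrees $0$ and $1$. Hence $|H^1(W_\kappa,\cF)|\asymp|H^1(X_\kappa,\cG)|$.

Let $i$ and $j$ be the inclusions of the special and generic fibers of $X_{k[[\varepsilon]]}$, and put $\cK:=i^*Rj_*\cG$. By proper base change, $H^1(X_\kappa,\cG)=H^1(X,\cK)$. We compute $\cK$ from the normal double cover $y^2=\pi^2-s^{2n}$ of $X_{k[[\varepsilon]]}$.

\emph{Away from $Z$.} Along $X-Z$, the cover is $(y/\pi)^2=1-s^{2n}/\pi^2$. It is \'etale there, and its special fiber has the section $y/\pi=1$. So on an \'etale neighborhood of $X-Z$, the sheaf $\cG$ is pulled back from the extension by zero $M_{0,!}$ of $M_0$ from $U$ to $X$. A sheaf on a variety over a field is universally locally acyclic \cite[Th.\ finitude, 2.16]{SGA}. It follows that the cohomology sheaves of $\cK$ on $X-Z$ are $M_{0,!}$ in degree $0$ and $M_{0,!}(-1)$ in degree $1$. Neither has a nonzero global section. Thus
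$$H^0(X-Z,\cK)=0,\qquad H^1(X-Z,\cK)=H^1(X-Z,M_{0,!}).$$
For $z\in Z$, let $\cO_z^h$ be the henselian local ring of $X$, and let $K_z^h$ be its fraction field. The same description shows that $H^0(K_z^h,\cK)=M_0$, and that $H^1(K_z,M_0)$ injects into $H^1(K_z^h,\cK)$.

\emph{At $z\in Z$.} Here $\pi$ is a local parameter. In terms of $w:=\pi+y$ and $w':=\pi-y$, the cover is the node $ww'=s^{2n}$. Invert $\varepsilon$ in the strict henselization at the node. The resulting domain has trivial Picard group, because the class group of the node is generated by the two branches of the special fiber. Its units modulo $n$-th powers form a free $\Lambda$-module on $\varepsilon$ and $w$. The covering involution fixes $\varepsilon$ and sends $w$ to $s^{2n}/w$. The stalk of $\cK$ is the $(-1)$-eigenspace of the cohomology of this ring with coefficients in $M_0$. Therefore
$$H^0(\cO_z^h,\cK)=0,\qquad H^1(\cO_z^h,\cK)=(w)\otimes M_1.$$
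At the generic point of the branch $y=\pi$, the function $w$ is a unit with reduction $2\pi$. So the last group maps isomorphically onto $(2\pi)\otimes M_1\subset H^1(K_z,M_0)$.

The Mayer--Vietoris sequence for $X-Z$ and the rings $\cO_z^h$ now reads
$$0\to\bigoplus_{z\in Z}M_0\to H^1(X,\cK)\to H'\to0,$$
where $H'$ is the inverse image of $H(\pi,M)$ under $H^1(X-Z,M_{0,!})\to H^1(U-Z,M_0)$. The kernel and cokernel of this map are bounded by the local cohomology at $S$. Hence $|H'|\asymp|H(\pi,M)|$, and the proposition follows.
\end{proof}

Let $\omega:G'\to\Lambda^\times$ be the cyclotomic character. Define an anti-involution of $\Lambda[G']$ by $\sigma^*:=\omega(\sigma)^{-1}\sigma^{-1}$, and for a matrix $\Theta$ put $(\Theta^*)_{ij}:=(\Theta_{ji})^*$. The action of $\Lambda[G']$ on $M_1$ factors through the direct factor $\Lambda^-:=(1-\iota)\Lambda[G']$. For a matrix $\Theta$ over $\Lambda^-$ with $r$ columns, write $\ker_M\Theta$ for its kernel on $M_1^r$.

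\begin{prop}\label{matrix}
There is $h=h^*\in\Lambda^-$ with the following property. For every $r\ge1$ and every $r\times r$ matrix $\Theta=\Theta^*$ over $\Lambda^-$ whose diagonal entries all equal $h$, there is an admissible $\pi$ with $|Z|=r$ such that $|H(\pi,M)|\asymp|\ker_M\Theta|$ for both choices of $M$.
\end{prop}

\begin{proof}
Identify $\mu_n$ with $\Lambda$. If $\beta$ is a prime element of $\cO'$ and $\alpha$ is prime to it, let $[\alpha,\beta]\in\Lambda$ be the $n$-th power residue symbol of $\alpha$ modulo $\beta$. By class field theory, there is a finite abelian extension $\Omega/L'$ such that each prime $\q$ of $\cO'$ that splits in $\Omega$ has a generator $\alpha_\q$ which is an $n$-th power at all places above $S$. Fix such generators. Let $\cP$ be the set of those $\q$ that split in $\Omega$ and lie over a place of $K$ that splits completely in $L'$. If $\alpha$ and $\beta$ are coprime conjugates of these generators, then
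\begin{equation}\label{recip}
[\alpha,\beta]=[\beta,\alpha],\qquad[\sigma\alpha,\sigma\beta]=\omega(\sigma)[\alpha,\beta]\quad(\sigma\in G').
\end{equation}
For $\q\in\cP$ put
$$h(\q):=-[2,\alpha_\q]+\sum_{\sigma\ne1}[\sigma\alpha_\q,\alpha_\q](\sigma-1)\in\Lambda[G'].$$
By \eqref{recip}, $h(\q)^*=h(\q)$. The coefficients of $h(\q)$ involve spins in the sense of \cite{FIMR}, which Chebotarev's theorem does not prescribe. We make them constant by a pigeonhole argument.

By a \emph{condition} we mean a finite Galois extension of $L'$ containing $\Omega$, together with a conjugacy class that is trivial on $\Omega$. Each condition is the Frobenius class of infinitely many primes in $\cP$. We claim that there are a condition and an element $h_0$ such that every refinement of that condition is satisfied by infinitely many $\q\in\cP$ with $h(\q)=h_0$. Otherwise, successive refinements would exclude each of the finitely many elements of $\Lambda[G']$, leaving a condition satisfied by only finitely many primes. Fix such a condition, with field $\Omega'$, and let $h$ be the projection of $h_0$ to $\Lambda^-$.

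Choose $\q_1,\dots,\q_r\in\cP$ inductively. We take them over distinct places $z_1,\dots,z_r$ of $K$, of large degree and unramified in $\Omega'$. Writing $\alpha_j:=\alpha_{\q_j}$, we require that $h(\q_j)=h_0$ and
\begin{equation}\label{entries}
\sum_{\sigma\in G'}[\sigma\alpha_i,\alpha_j]\,\sigma=\Theta_{ji}\qquad\text{for }i<j.
\end{equation}
This is possible because \eqref{entries} prescribes the Frobenius of $\q_j$ in the extension of $L'$ generated by the $n$-th roots of the $\sigma\alpha_i$. The Galois group of that extension is the direct product of the inertia groups $\mu_n$ at the primes $\sigma\q_i$, so the extension is linearly disjoint from $\Omega'$. By \eqref{recip} and $\Theta=\Theta^*$, equation \eqref{entries} also holds for $i>j$.

Put $\pi:=u^n\prod_{i,\sigma}\sigma\alpha_i$, with $u\in\cO(U)^\times$. The divisors of the functions $u^n$ have finite index among the divisors of degree zero supported on $S$. As the $z_j$ have large degree, we can choose $u$ so that $\pi$ has a pole at every place of $S$. Then $\pi$ is admissible, and $Z=\{z_1,\dots,z_r\}$.

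By Remark \ref{minus} and Kummer theory,
$$H^1(U-Z,M_0)=\big(\cO'[1/\pi]^\times\otimes M_1\big)^{G'}\cong\big(\cO'^\times\otimes M_1\big)^{G'}\oplus M_1^r,$$
where $(m_i)\in M_1^r$ corresponds to $\sum_{i,\sigma}\sigma\alpha_i\otimes\sigma m_i$. The first summand is a fixed finite group. Identify $K_{z_j}$ with $L'_{\q_j}$, and let $\lambda_j:K_{z_j}^\times\to\Lambda$ be the homomorphism that equals $[\,\cdot\,,\alpha_j]$ on units and kills $2\pi$. The class of $(m_i)$ satisfies the local condition at $z_j$ if and only if
$$\sum_i\Big(\sum_\sigma\lambda_j(\sigma\alpha_i)\,\sigma\Big)m_i=0.$$
For $i\ne j$ the inner sum is $\Theta_{ji}$. Its coefficients add up to zero, since it lies in $\Lambda^-$. The equation $\lambda_j(2\pi)=0$ therefore gives
$$\lambda_j(\alpha_j)=-[2,\alpha_j]-\sum_{\sigma\ne1}[\sigma\alpha_j,\alpha_j],$$
so for $i=j$ the inner sum is $h_0$. Thus $H(\pi,M)\cap M_1^r=\ker_M\Theta$, which proves the proposition.
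\end{proof}

It remains to cancel the unknown element $h$. We do so by using the primes in pairs, a device similar to one in \cite{KLR}.

\begin{proof}[Proof of Theorem \ref{B}]
By Remark \ref{classical}, (2) implies (1). Assume (1). For any $r\times r$ matrix $Q$ over $\Lambda^-$, put
$$
\widetilde Q:=\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix},\qquad
\Theta:=\begin{pmatrix}hI_{2r}&hI_{2r}\\hI_{2r}&hI_{2r}+\widetilde Q\end{pmatrix}.
$$
Then $\Theta$ satisfies the hypotheses of Proposition \ref{matrix}. A vector $(a,b)$ lies in its kernel if and only if $h(a+b)=0$ and $\widetilde Qb=0$. The Weil pairing induces a perfect pairing on $M_1$ for which $\sigma^*$ is adjoint to $\sigma$, so $|\ker_MQ^*|=|\ker_MQ|$. Hence
$$|\ker_M\Theta|=|\ker_Mh|^{2r}\,|\ker_MQ|^2.$$
By (1), Lemma \ref{index}, and Propositions \ref{degenerate} and \ref{matrix}, the quantity
$$
\gamma^r\left(\frac{|\ker_{A[n]}Q|}{|\ker_{B[n]}Q|}\right)^2,\qquad\text{where }\ \gamma:=\frac{|A[n]|^4\,|\ker_{A[n]}h|^2}{|B[n]|^4\,|\ker_{B[n]}h|^2},
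$$
is bounded away from $0$ and $\infty$, independently of $r$ and $Q$. Taking $Q=I_r$ with $r\to\infty$ shows that $\gamma=1$. Replacing $Q$ by a block sum of many copies of itself then shows that
$$|\ker_{A[n]}Q|=|\ker_{B[n]}Q|$$
for every square matrix $Q$.

The case $Q=0$ gives $|A[n]|=|B[n]|$. By adding zero rows or columns, we obtain the same equality for every rectangular matrix. If $N$ is the left $\Lambda^-$-module whose relations are the rows of $Q$, then $\ker_MQ=\Hom_{\Lambda^-}(N,M_1)$, and every finite module arises in this way. By Lemma \ref{hom}, the two modules $M_1$ are isomorphic. Untwisting gives $A[n]\cong B[n]$.
\end{proof}

\begin{rem}\label{limits}
For finite $k$, Theorem \ref{D} still applies to $K$, and the proof of Proposition \ref{exact} still computes the Selmer group of the generic twist. What fails is \eqref{special}, since a single Frobenius element can fix more than the whole monodromy group does. For a number field $k$ and $K=k(X)$, the proof of Proposition \ref{exact} goes through, but we have no substitute for Theorem \ref{D}. When $K$ itself is a number field, both ingredients are missing.
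\end{rem}

\begin{thebibliography}{99}

\bibitem{AJS} Abhishek, S.~Jha, and S.~Shekhar. $2$-Selmer companion modular forms. arXiv:2506.23805.

\bibitem{AP} J.~D. Achter and R.~Pries. The integral monodromy of hyperelliptic and trielliptic curves. \emph{Math. Ann.}, 338:187--206, 2007.

\bibitem{Sha} Arbitrary finite subgroups of Tate--Shafarevich groups over function fields. Preprint, arXiv:2612.19829.

\bibitem{SGA} P.~Deligne. \emph{Cohomologie \'etale} (SGA $4\frac12$). Lecture Notes in Math. 569. Springer, 1977.

\bibitem{EL} J.~S. Ellenberg and A.~Landesman. Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields. arXiv:2310.16286.

\bibitem{EKQ} V.~Ertl, T.~Keller, and Y.~Qin. Comparison of different Tate conjectures. arXiv:2012.01337.

\bibitem{FJ} M.~D. Fried and M.~Jarden. \emph{Field arithmetic}. Springer, third edition, 2008.

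\bibitem{FIMR} J.~B. Friedlander, H.~Iwaniec, B.~Mazur, and K.~Rubin. The spin of prime ideals. \emph{Invent. Math.}, 193:697--749, 2013.

\bibitem{Katz} N.~M. Katz. \emph{Exponential sums and differential equations}. Ann. of Math. Stud. 124. Princeton University Press, 1990.

\bibitem{Keller} T.~Keller. On the Tate--Shafarevich group of Abelian schemes over higher dimensional bases over finite fields. arXiv:1410.5293.

\bibitem{KLR} C.~Khare, M.~Larsen, and R.~Ramakrishna. Constructing semisimple $p$-adic Galois representations with prescribed properties. \emph{Amer. J. Math.}, 127:709--734, 2005.

\bibitem{Kim} M.~Kim. $p$-twisted Selmer near-companion curves. arXiv:2504.10896.

\bibitem{LL} A.~Landesman and I.~Levy. The stable homology of Hurwitz modules and asymptotic BKLPR moments. Preprint, 2025.

\bibitem{Lau} G.~Laumon. Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil. \emph{Publ. Math. IH\'ES}, 65:131--210, 1987.

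\bibitem{Lov} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.

\bibitem{KS} B.~Mazur and K.~Rubin. Kolyvagin systems. \emph{Mem. Amer. Math. Soc.}, 168(799), 2004.

\bibitem{MR} B.~Mazur and K.~Rubin. Selmer companion curves. \emph{Trans. Amer. Math. Soc.}, 367:401--421, 2015.

\bibitem{PU} R.~Pries and D.~Ulmer. Arithmetic of abelian varieties in Artin--Schreier extensions. \emph{Trans. Amer. Math. Soc.}, 368:8553--8595, 2016.

\bibitem{TS} J.~Tate and I.~R. Shafarevich. The rank of elliptic curves. \emph{Dokl. Akad. Nauk SSSR}, 175:770--773, 1967.

\bibitem{Yu} M.~Yu. $2$-Selmer near-companion curves. arXiv:1610.01195.

\end{thebibliography}

\end{document}
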